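# Generalized Symmetries of Toda Field Equations on Discrete Space-Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized symmetries of the difference-difference Toda system are classified for every generalized Cartan matrix of infinite type. Symmetries of hyperbolic type, shifts in both directions and explicit dependence on the lattice point are allowed. In indefinite type only scalings occur. In every affine type, twisted or not, the remaining symmetries are spanned by two hierarchies, each with exactly one member of every positive degree. Among irreducible complex matrices with diagonal entries 2, a higher symmetry along a lattice direction exists exactly for the finite and affine Cartan matrices.

## 1 Introduction

The systems $u^i_{xy}=\exp\sum_j a_{ij}u^j$ are Darboux integrable when $A=(a_{ij})$ is a Cartan matrix of finite type, and they have hierarchies of symmetries when $A$ is affine [3]. Shabat and Yamilov [13] proved the converse of the first statement for nondegenerate $A$. Garifullin, Habibullin and Yangubaeva [7] proposed a fully discrete analogue. For $a_{ii}=2$ and $t^i=e^{-u^i}$ it reads

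$$t^i_{0,0}t^i_{1,1}-t^i_{1,0}t^i_{0,1}=\prod_{j<i}(t^j_{0,1})^{-a_{ij}}\prod_{j>i}(t^j_{1,0})^{-a_{ij}},\qquad i=1,\dots,N,\tag{1.1}$$

where subscripts denote shifts of $n,m$. They conjectured that (1.1) is Darboux integrable in finite type and $S$-integrable in affine type, taking generalized symmetries or a Lax pair as the criterion for the latter.

In [7] symmetries were found for $A_2$, $A_1^{(1)}$ and $A_2^{(2)}$, together with integrals and Lax pairs for several algebras. Smirnov proved Darboux integrability for two classical series [14], and for all simple algebras in the semi-discrete case [15]. The closest earlier work is that of Habibullin and Khakimova [8]. They obtained Lax pairs and higher symmetries for $A^{(1)}_{N-1}$, with recursion operators for $N=2,3$. These works construct symmetries for particular matrices. They do not determine the whole symmetry algebra or exclude other matrices.

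We address both questions. The terms below are defined in Section 1.1. The *elementary* symmetries form a $2N$-dimensional space of scalings, which exists for every $A$.

**Theorem 1.1.** *Let $A$ be an indecomposable generalized Cartan matrix of infinite type, not necessarily symmetrizable.*

*a) If $A$ is indefinite, every symmetry of (1.1) is elementary.*

*b) If $A$ is affine, the space of symmetries modulo the elementary ones has a basis $X_k,\bar X_k$, $k=1,2,\dots$. The $X_k$ have direction $n$, are autonomous, commute, and are given by Laurent polynomials. The $\bar X_k$ are their images under $n\leftrightarrow-m$.*

*c) Every evolutionary symmetry is elementary.*

**Theorem 1.2.** *Let $A$ be an irreducible complex matrix with $a_{ii}=2$. System (1.1) has a non-elementary symmetry of direction $n$ if and only if $A$ is a Cartan matrix of finite or affine type.*

Thus the symmetry test selects exactly the matrices in the conjecture of [7]. The existence statement in b) gives the affine half of that conjecture in the symmetry sense. The main content of the theorems is that there are no further symmetries and no further matrices. Part c) was stated in [7] for $A_1^{(1)}$.

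The realization of Toda variables as functions on a homogeneous space of a Kac–Moody group goes back to Feigin and Frenkel [5] and, on the lattice, to Enriquez and Feigin [4]. We also use an identity for generalized minors due to Fomin and Zelevinsky [6], extended to Kac–Moody groups by Williams [18]. Lemma 5.4 is a Tanaka-type prolongation argument using Demazure's $\mathfrak{sl}_2$ method [2].

Section 2 reduces the problem to determining equations on a single layer of the lattice. Section 3 treats non-Cartan matrices, and Sections 4 and 5 treat indefinite and affine ones. Section 6 separates the two lattice directions, and Section 7 deals with finite type.

### 1.1 Symmetries of the quad graph system

Throughout, $a_{ii}=2$ and $t^\alpha$ means $e^{-\alpha u}$. The matrix $A$ is *irreducible*: the graph with an arrow $i\to j$ whenever $a_{ji}\ne0$ is strongly connected.

Fix a generic solution. Let $\mathcal O$ be the ring of germs at this solution of holomorphic functions of finitely many dynamical variables. A vector field $X$ is a family $Xu_{n,m}\in\mathcal O^N$ satisfying the linearization of (1.1). It acts on $\mathcal O$ by the chain rule. A family of functions attached to lattice points is *local* if each depends only on the values of $u$ within a fixed distance of its point. Arbitrary explicit dependence on $n,m$ is allowed.

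**Definition 1.3.** A vector field $X$ is a *symmetry* if $X(u_{1,0}-u_{0,0})$ and $X(u_{0,1}-u_{0,0})$ are local. The linearized system then shows that $X(Au_{0,0})$ is local. A symmetry is

- *trivial* if these three expressions vanish, so that $Xu$ is a single element of $\mathcal O\otimes\ker A$;
- *elementary* if, up to a trivial symmetry, all $Xu_{n,m}$ are constants;
- *evolutionary* if $Xu_{0,0}$ is local;
- *of direction $n$* if $X(u_{1,0}-u_{0,0})$ and $X(Au_{0,0})$ depend only on the $u_{k,0}$.

Direction $m$ is defined similarly. Symmetries are counted modulo trivial ones. The definition includes the evolutionary symmetries of [7] and the hyperbolic type symmetries found there.

## 2 Characteristic fields and determining equations

### 2.1 Layers and leaves

Write $t_{b,s}=t^i_{n,m}$, where $b=Nn+1-i$ is the *column* and $s=Nm+i$ is the *row*. Call $i$ the *colour* of the variable, of its row and of its column. We write $[b]=i$ or $b\in i$, and put $b^\pm=b\pm N$, $s^\pm=s\pm N$. System (1.1) becomes

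$$t_{b^-,s}\,t_{b,s^+}-t_{b,s}\,t_{b^-,s^+}=M.\tag{2.1}$$

For a square of colour $j$, $M$ is a monomial in the $N-1$ variables strictly inside the square, the one of colour $k$ having exponent $-a_{jk}$. The *transposition* $(b,s)\mapsto(1-s,1-b)$ preserves the system and is the change $n\leftrightarrow-m$. The *reflection* $(b,s)\mapsto(1-b,1-s)$ reverses the numbering of colours.

*Layer $s$* consists of the rows $s,\dots,s+N-1$. A *strip* consists of $N$ consecutive columns, and a *cluster* is the intersection of a layer and a strip. Any layer and any strip together form a system of dynamical variables. The lines $m=\mathrm{const}$ are layers and the lines $n=\mathrm{const}$ are strips.

A layer has one variable $t_b$ in each column. Put

$$Y_b=\frac{t_b}{t_{b^-}},\qquad M_b=\prod_{b^-<p<b}t_p^{-a_{[b][p]}},\qquad v_b=(x_b,y_b)=\frac{(t_{b^-},t_b)}{\sqrt{M_b}},$$

$$\xi_b=\frac1{x_by_b},\qquad I_b=Y_b+\frac1{Y_{b^-}}\prod_{b^-<p<b}Y_p^{-a_{[b][p]}}.$$

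Let $H_j=\sum_{b\in j}t_b\,\partial/\partial t_b$. Let $F_j$ be the field on the layer that kills the *base cluster* $-N<b\le0$ and all variables of colour other than $j$, and satisfies

$$F_jY_b=x_b^{-2},\quad\text{that is,}\quad F_j\log Y_b=\xi_b\qquad(b\in j).$$

A function killed by $F_j$ and $H_j$ is *$j$-invariant*. These are the functions of the $I_b$, $b\in j$, and of the variables of other colours. Their common level sets are the *$j$-leaves*. The formula for $I_b$ is a three-term linear recurrence for the $t_b$, $b\in j$. Hence each leaf is a plane on which these $t_b$ are linear functions and each $v_b$ is a system of linear coordinates. An *integral* is a function that is $j$-invariant for all $j$.

Let $j$ be the colour of row $s$, and mark layer $s+1$ by primes. The two layers differ only in colour $j$, and (2.1) says

$$\det(v_b,v_b')=1,\qquad b\in j.\tag{2.2}$$

Its solutions are $t'_b=F_jt_b+\varepsilon t_b$ with one free parameter $\varepsilon$. So the two layers lie on the same $j$-leaf. A function of layer $s$ is also a function of layer $s+1$ exactly when it is $j$-invariant.

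**Lemma 2.1.** *Let functions on layers $s$ and $s+1$ be given by the same Laurent polynomials in the $Y_b$, $b\in j$, with $j$-invariant coefficients. Consider a linear differential relation among them, possibly inhomogeneous, whose coefficients are finite sums of complex powers of the $t_b$. It holds on one layer if and only if it holds on the other.*

*Proof.* The relation involves finitely many lines $t_b=0$ in a leaf, and on a generic leaf they are distinct. The two points can be joined by a path avoiding these lines, with prescribed winding around each. Continue analytically along that path. ∎

The elementary symmetries are $\tau\log t_{b,s}=\varphi_b+\bar\varphi_s$, where

$$\varphi_b+\varphi_{b^-}+\sum_{b^-<p<b}a_{[b][p]}\varphi_p=\kappa_{[b]}\tag{2.3}$$

and $\bar\varphi$ satisfies the same recurrence along the rows with $-\kappa$ in place of $\kappa\in\mathbb C^N$. They form a $2N$-dimensional space $\mathfrak t$. Let $\mathfrak t_L$ and $\mathfrak t_R$ be the subspaces $\bar\varphi=0$ and $\varphi=0$. The space $\mathfrak t_R$ kills all $Y_b$. It is spanned by the fields $\tau_s$, where $\tau_s$ acts as $H_j$ on layer $s$ and as $-H_j$ on layer $s+1$.

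### 2.2 Dependence on the shifted variables

An *admissible form* $\ell$ is a finite linear combination of the $\log t_{b,s}$ that is invariant under translations of $u$ by $\ker A$. Examples are $\log x_b$ and $\log y_b$. For a symmetry $X$ the functions $X\ell$ are local and determine $X$.

Call $X$ *horizontal* if, on every layer, it sends admissible forms to functions of that layer. Define *vertical* in the same way with strips. A horizontal symmetry has direction $n$.

Given a layer, let $Z_p$ be the field on the space of solutions that vanishes on all columns $<p$ and satisfies $Z_pY_b=\delta_{bp}$ on this layer. Put

$$S_{bp}=Z_p(XY_b),\qquad b<p.$$

These functions vanish for large $p-b$. The nonzero ones with the largest $p-b$ are called *leading*. Define $S'$ in the same way after reflection.

An admissible form in columns $<p$ is a combination of the $\log Y_b$, $b<p$, on various layers and of a form arbitrarily far to the left. It follows that $X$ is vertical exactly when $S=S'=0$ on all layers.

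For $\tau\in\mathfrak t$, replacing $X$ by $[\tau,X]$ replaces $S_{bp}$ by

$$\tau S_{bp}+\bigl(\tau\log(Y_p/Y_b)\bigr)S_{bp}.\tag{2.4}$$

**Lemma 2.2.** *Each $S_{bp}$ is a function of its layer and is killed by $\mathfrak t_R$. The leading entries are integrals and are the same on all layers. The symmetry $[\tau,X]$ is vertical for $\tau\in\mathfrak t_R$ and horizontal for $\tau\in\mathfrak t_L$.*

*Proof.* Let $j$ be the colour of row $s$. Put $\tilde Y_b=I_b$ for $b\in j$ and $\tilde Y_b=Y_b$ otherwise. These functions are the same on layers $s$ and $s+1$, and $\tilde Y_b-Y_b$ depends only on the $Y_p$ with $p<b$. Define $\tilde S$ using $\tilde Y$ in place of $Y$. On each of the two layers the chain rule gives

$$\tilde S_{bp}=S_{bp}+\sum C_{b'p'}S_{b'p'}.\tag{2.5}$$

Here $b'\le b$, $p'\ge p$, $p'-b'>p-b$, and the $C_{b'p'}$ are functions of the $Y$'s of that layer.

Use descending induction on $p-b$. By (2.5), the entries $S_{bp}$ of two adjacent layers differ by a function of those layers that is killed by $\mathfrak t_R$. Hence a field vanishing on the rows $<s+N$ takes the same value on the entries $S_{bp}$ of all layers $s'\le s$. By locality this value is zero. The same argument applies to fields vanishing on the rows $\ge s$. So $S_{bp}$ is a function of its layer.

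Now $\tilde S_{bp}$ is a function of each of the two layers, so it is $j$-invariant and is killed by $\tau_s$. Thus $\tau_s$ kills $S_{bp}$ on layer $s$, and therefore on every layer. This completes the induction.

For leading entries the sum in (2.5) vanishes, and Lemma 2.1 shows that they are integrals. The last assertion follows from (2.4), reflection and transposition. ∎

### 2.3 Reduction to one layer

**Definition 2.3.** A *flow* is a vector field $X$ on a layer, taken modulo translations along $\ker A$, such that the $X\ell$ are local and, for every colour $j$:

- (F1) $X\ell$ is $j$-invariant if $\ell$ contains no variable of colour $j$;
- (F2) for $b\in j$, $Xv_b=\Lambda_bv_b$ with a traceless $j$-invariant matrix $\Lambda_b$.

All $X\ell$ are then functions of the $Y$'s. Put $\rho_b=X\log Y_b$ and $\eta_b=X\log\xi_b$. We have

$$X\log x_b=\Lambda_b^{11}+\Lambda_b^{12}Y_b,\qquad XY_b=\Lambda_b^{21}-2\Lambda_b^{11}Y_b-\Lambda_b^{12}Y_b^2.\tag{2.6}$$

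If the trace is not assumed to vanish, one finds $[F_j,X]Y_b=(\operatorname{tr}\Lambda_b)F_jY_b$. A flow therefore satisfies

$$[X,F_j]Y_b=0,\quad\text{that is,}\quad F_j\rho_b=\delta_{j[b]}\,\xi_b\eta_b.\tag{2.7}$$

**Theorem 2.4.** *After subtraction of an elementary symmetry, a horizontal symmetry restricts to a flow on every layer and is determined by any one of these flows. Conversely, every flow with rational coefficients defines a horizontal symmetry.*

*Proof.* Let $X$ be horizontal, and consider layers $s$ and $s+1$, which differ in colour $j$. A form without colour $j$ belongs to both layers, so (F1) holds for $j$.

Fix $b\in j$ and the values of the $j$-invariants. By (2.2),

$$\det(Xv,v')+\det(v,Xv')=0,\tag{2.8}$$

where $Xv$ depends only on $v$ and $Xv'$ only on $v'$. Differentiate twice along $v\mapsto v+\varepsilon v'$. This gives $\det\bigl(D^2(Xv)(v',v'),v'\bigr)=0$, and by homogeneity this holds for all $v'$. These are the determining equations of the projective algebra of the plane. Hence

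$$Xv=v_0+\Lambda v+l(v)v$$

with a linear form $l$, and similarly for $Xv'$.

The symmetry $[\tau_s,X]$ is horizontal, and it is vertical by Lemma 2.2. It sends $v$ to $-v_0+l(v)v$. The first component must be a function of the cluster $b^-\le p<b$, so it is independent of $y_b$. Likewise the second is independent of $x_b$. Hence $l=0$, and in the same way $l'=0$. Rescaling $(v,v')\mapsto(\lambda v,v'/\lambda)$ in (2.8) now gives $v_0=v_0'=0$. Thus

$$Xv_b=(\Lambda_b+\epsilon_b)v_b,\qquad Xv'_b=(\Lambda_b-\epsilon_b)v'_b,\qquad\operatorname{tr}\Lambda_b=0.$$

Compute $X\log(t'_{b^-}/t_{b^-})$ from the two adjacent squares:

$$\frac{\Lambda_b^{12}}{x_bx_b'}-2\epsilon_b=-\frac{\Lambda^{21}_{b^-}}{y_{b^-}y'_{b^-}}-2\epsilon_{b^-}.$$

Both fractions are $j$-invariant multiples of $1/(t_{b^-}t'_{b^-})$, so $\epsilon_b=\epsilon_{b^-}$. A function that is local at arbitrarily distant columns is constant. Hence $\epsilon_b$ is a constant depending only on $s$.

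The restrictions of $X$ to the two layers are therefore given by the same expressions, up to a constant multiple of $H_j$. Conditions (F1) and (F2), with a constant trace allowed, are linear differential relations. Adding a constant multiple of $H_j$ changes only the traces. By Lemma 2.1 the conditions hold for all colours on every layer.

On one layer, remove the $N$ constant traces by subtracting an element of $\mathfrak t$ with suitable $\kappa$. The expressions then pass unchanged from layer to layer, which proves the first assertion.

Conversely, use the formulas of a rational flow on every layer. By (F1), the representatives on consecutive layers can be chosen to agree on their common variables. By (F2), equation (2.8) holds. The vertical differences $X\log(x'_b/x_b)$ are local. ∎

A flow for which all $X\ell$ are constant has $\eta_b=0$ by (2.7). It comes from $\mathfrak t_L$ and is called elementary.

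## 3 Systems corresponding to non-Cartan matrices

In this section $A$ is not a generalized Cartan matrix. Equivalently, there are $i\ne j$ such that $a_{ij}\ne0$ and $q=-a_{ji}$ is not a positive integer.

**Lemma 3.1.** *All integrals are constant, and all flows are elementary.*

*Proof.* On functions of the $Y$'s we have $F_j=\sum_{p\in j}\xi_p\partial_p$, where $\partial_p=Y_p\,\partial/\partial Y_p$. For $p\in j$ let $b\in i$ satisfy $p<b<p^+$. Then $\xi_p$ is an $i$-invariant multiple of $t_{b^-}^q$.

Let $f$ be an $i$-invariant function of the $Y$'s, written through the $I_{b'}$, $b'\in i$, and the $Y$'s of other colours. The formula for $I_b$ gives

$$\partial_pf=g+a_{ij}Y_b\frac{\partial f}{\partial I_b},\tag{3.1}$$

where $g$ is $i$-invariant.

Let $X$ be a flow. By (2.7), $Xf$ is $i$-invariant. Also $\eta_p-q\Lambda_b^{12}Y_b$ is $i$-invariant. By (2.6) and (3.1),

$$X(\xi_p\partial_pf)-\xi_p\partial_p(Xf)=\xi_p(c_0+c_1Y_b+c_2Y_b^2),\qquad c_2=a_{ij}(q-1)\Lambda_b^{12}\frac{\partial f}{\partial I_b},$$

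with $i$-invariant coefficients $c_0,c_1,c_2$.

By (2.7), the sum of these expressions over $p$ vanishes. On a generic $i$-leaf, only the $p$-th term can be singular along $t_{b^-}=0$. Neither $q-1$ nor $q-2$ is a nonnegative integer, so $c_1=c_2=0$.

Taking $f=I_b$ gives $\Lambda_b^{12}=0$. Since $X\log(x_b/y_{b^-})$ is $i$-invariant, $\Lambda^{21}_{b^-}=0$ as well. Hence $\eta_b=0$ for all $b\in i$.

Next take $f=Y_{b'}$ with $b'\notin i$. Then $c_1=-a_{ij}\,\partial(Xf)/\partial I_b$, so $\rho_{b'}$ does not depend on colour $i$. The definition of $\xi_b$ gives the identity

$$\eta_{b^+}-\eta_b+\rho_b+\rho_{b^+}=-\sum_{b<p<b^+}a_{[b][p]}\rho_p.\tag{3.2}$$

Together with locality, it shows that no $\rho_b$ and no $\eta_b$ depends on colour $i$. Call a colour *inert* if it has this property and $\eta$ vanishes on it.

Suppose that $i$ is inert and $a_{li}\ne0$, $l\neq i$. By (2.7), for every $b$,

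$$\sum_{p\in l}\xi_p\,(\partial_p\rho_b-\delta_{pb}\eta_b)=0.$$

The $\xi_p$ contain different variables of colour $i$, and the brackets contain none. So each bracket vanishes. Apply $\partial_p$ and $\partial_{p^+}$ to (3.2) with $b=p\in l$. We obtain $\partial_p\eta_p=\eta_p$ and $\partial_{p^+}\eta_{p^+}=-\eta_{p^+}$. Both hold for every $p\in l$, so $\eta_p=0$ and $l$ is inert. By irreducibility all colours are inert, and $X$ is elementary.

If $f$ is an integral, the same singularity argument applied to $F_jf=0$ and (3.1) gives $\partial f/\partial I_b=0$. The equations $F_lf=0$ then remove the other colours in turn. ∎

**Lemma 3.2.** *Every symmetry of direction $m$ is vertical.*

*Proof.* Otherwise, after a reflection if necessary, there is a leading entry $S_{bp}=\gamma$. It is a nonzero constant by Lemmas 2.2 and 3.1. The linearized system shows that $XY_b$ depends only on the two vertical lines containing $b^-$ and $b$. So $p$ lies in the same line as $b$.

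Put $\phi=X\log(t_{b,s^+}/t_{b,s})$. This is a function of that line, and it is killed by every $Z_{p'}$ with $p'>p$. Hence it is a function of the columns $p^-<p'\le p$. Computing $Z_p\phi$ in two ways gives

$$\sum_{s'}t_{p^-,s'}\frac{\partial\phi}{\partial t_{p,s'}}
=\gamma\Bigl(\frac{t_{b^-,s^+}}{t_{b,s^+}}-\frac{t_{b^-,s}}{t_{b,s}}\Bigr)
=-\frac{\gamma M}{t_{b,s}t_{b,s^+}}.\tag{3.3}$$

The left side does not involve columns $<p^-$. It is affine in the free parameter $\varepsilon$ of the change $t_{p^-,s'}\mapsto t_{p^-,s'}+\varepsilon t_{p,s'}$. Thus $M$ contains no column $<p^-$, and it contains column $p^-$ with exponent $0$ or $1$.

Choose $\tau\in\mathfrak t_L$ with $\varphi_p=1$ and $\varphi_{p'}=0$ for $p^-<p'<p$. Then $\varphi_{p^-}=-1$. The symmetry $[\tau,X]$ is horizontal, hence elementary by Theorem 2.4 and Lemma 3.1. So $\tau\phi$ is constant. The left side of (3.3) therefore has $\tau$-weight $-2$, while the right side has weight $0$ or $-1$. This is a contradiction. ∎

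By transposition, every symmetry of direction $n$ is horizontal. It is elementary by Theorem 2.4 and Lemma 3.1. This proves Theorem 1.2 for non-Cartan matrices.

## 4 Systems corresponding to Kac–Moody algebras

### 4.1 Generalized minors

Let $A$ be a generalized Cartan matrix. Let $\mathfrak g=\mathfrak n\oplus\mathfrak h\oplus\mathfrak n_+$ be generated by $f_i,h_i,e_i$ with the Chevalley–Serre relations, where $\alpha_i(h_j)=a_{ij}$. Let $U$ be the pro-unipotent group of $\mathfrak n$, let $T$ be the torus of $\mathfrak h$, and put $B=UT$. The rings $\mathcal P=\mathbb C[B]$ and $\mathcal P_0=\mathbb C[U]$ are graded by $Q_+=\sum\mathbb Z_{\ge0}\alpha_i$. Denote by $F_j,H_j$ the left-invariant fields of $f_j,h_j$. Lemma 4.1 will justify this notation.

For dominant $\lambda$ let

$$V_\lambda=\mathcal U(\mathfrak n)\Big/\sum_j\mathcal U(\mathfrak n)f_j^{\lambda_j+1}$$

be the integrable module with highest vector $v_\lambda$. Let $R_\lambda\subset\mathcal P$ consist of the functions $g\mapsto\psi(gv_\lambda)$, with $\psi$ in the graded dual of $V_\lambda$.

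We use the standard action of $\mathfrak g$ on the big cell $B$ (see [9, 10]). The field of $\mathbf x\in\mathfrak g$ at $g$ is, in the left trivialization, minus the projection of $\mathrm{Ad}_g^{-1}\mathbf x$ to $\mathfrak n\oplus\mathfrak h$. Elements of $\mathfrak g_\beta$ have degree $\beta$, and $\mathfrak n$ acts by right-invariant fields. Each $R_\lambda$ is an integrable submodule. The formula for the field gives

$$[\mathbf x,H_j]=0,\qquad[\mathbf x,F_j]\in\mathcal PH_j.\tag{4.1}$$

Let $\Delta_i,\Delta_i'$ be the coefficients of $v_{\omega_i}$ and $f_iv_{\omega_i}$ in $gv_{\omega_i}$. Choose lifts $\dot s_i$ of the simple reflections so that $\dot s_i\Delta_i=\Delta_i'$. They fix $\Delta_k$ for $k\ne i$. Given constants $\varkappa_b$, define

$$\gamma_0=1,\qquad\gamma_b=\gamma_{b-1}\exp(\varkappa_bf_{[b]})\,\dot s_{[b]},\qquad t_b=\gamma_b\Delta_{[b]}\qquad(b\in\mathbb Z).\tag{4.2}$$

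**Lemma 4.1.** *The map (4.2) from $B$ to the layer intertwines the fields $F_j,H_j$.*

*Proof.* Since $t_b\in R_{\omega_{[b]}}$, only the formula for $F_iY_b$, $b\in i$, needs checking. By (4.1), the bracket $\{f,g\}=fF_ig-gF_if$ on $R_{\omega_i}$ is $\mathfrak g$-equivariant. Evaluation on $UT$ gives

$$\{\Delta_i,\Delta_i'\}=\prod_{k\ne i}\Delta_k^{-a_{ik}}.$$

Apply $\gamma_{b-1}$ and use $t_b=\gamma_{b-1}\Delta'_i\pm\varkappa_bt_{b^-}$. We obtain $\{t_{b^-},t_b\}=M_b$, as required. ∎

Until Section 7, $A$ is of infinite type and $\varkappa_b=0$. Let $w_b$ be the Weyl group element of $\gamma_b$, and put

$$c=w_N,\qquad\beta_b=w_{b-1}\alpha_{[b]}.$$

Then $\beta_{b^+}=c\beta_b$ and $\deg Y_b=\beta_b$.

Speyer's theorem [16] says that all powers of a Coxeter word in an infinite irreducible Coxeter group are reduced. Hence the roots $\pm\beta_b$ are all distinct, and $\beta_b>0$ exactly when $b\ge1$. Write $|\beta_b|$ for the positive one of $\pm\beta_b$. The inversions of $w_b^{-1}$ are the $|\beta_p|$ with $0<p\le b$ or $b<p\le0$. A root space $\mathfrak g_{-\beta}$ kills $t_b$ whenever $w_b^{-1}\beta>0$.

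The construction can be based at any cluster $b-N<p\le b$. This replaces the degree $\mu$ of a monomial in the $Y$'s by $w_b^{-1}\mu$.

**Lemma 4.2.** *The $t_b$ are algebraically independent in $\mathcal P$. Let $f$ be a germ of a function of finitely many $t_b$ such that*

$$H_jf=\lambda_jf,\qquad F_j^{\lambda_j+1}f=0\quad\text{for all }j,$$

*with $\lambda$ dominant. Then $f$ is a Laurent polynomial and lies in $R_\lambda$. If it involves only $-N<b\le L$, the degrees of its homogeneous components lie in a finite set determined by $\lambda$ and $L$. In particular, all integrals are constant.*

*Proof.* The conditions say that $f$ is a homogeneous polynomial of degree $\lambda_j$ on each $j$-leaf, so they do not depend on the base cluster. Choose the base so that $f$ involves only $-N<b\le L$.

For $b\geq 1$, a nonzero $\mathbf y_b\in\mathfrak g_{-\beta_b}$ kills $t_p$ for $-N<p<b$ and sends $t_b$ to a nonzero multiple of $t_{b^-}$. Let $\Gamma$ be the set of products

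$$\exp(\zeta_L\mathbf y_L)\cdots\exp(\zeta_1\mathbf y_1)h,\qquad h\in T.$$

On $\Gamma$, $t_b$ is a nonzero multiple of $\zeta_bt_{b^-}$ plus a polynomial function of $h,\zeta_1,\dots,\zeta_{b-1}$. So any nonzero values of the $t_b$ are attained at exactly one point of $\Gamma$, whose coordinates are Laurent polynomials in the $t_b$. This proves independence, since $\gamma_N$ shifts $b$ by $N$.

The $t_b$ in question factor through the quotient of $B$ by the ideal $\mathfrak n_k$ of roots of height $>k$, for some $k$ depending on $L$. Pull $f$ back to a germ at the corresponding point $g_0\in\Gamma$. The functional $\mathbf u\mapsto(\mathbf uf)(g_0)$ on $\mathcal U(\mathfrak n)$ descends to $V_\lambda/\mathfrak n_kV_\lambda$.

This module is finite-dimensional. Indeed, $\mathfrak n/\mathfrak n_k$ is spanned by conjugates of the $f_j$. These act locally nilpotently, and the Poincaré–Birkhoff–Witt theorem applies. Hence $f$ is a matrix coefficient of this module. Restriction to $\Gamma$ shows that it is a Laurent polynomial.

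For any other base cluster, the same argument at a generic point of $B$ shows that this Laurent polynomial lies in $R_\lambda$. ∎

### 4.2 Degrees of flows

**Theorem 4.3.** *Every flow is a finite sum of homogeneous flows given by Laurent polynomials in the $Y$'s. For $\ell$ on the base cluster, $X\ell\in\mathcal P_0$. Flows of degree $0$ are elementary. If a nonzero flow has degree $\mu\neq0$, then $\mu\in Q_+$, the $c$-orbit of $\mu$ is finite, and $A$ is affine.*

*Proof.* Let $\ell$ be an admissible form on the cluster $b-N<p\le b$. Such forms span all admissible forms on the layer. For each $j$, $\ell$ is a multiple of some $\log x_p$, $p\in j$, plus a form without colour $j$. By (F1) and (2.6), the function

$$X\ell\cdot\prod_{b-N<p\le b}t_p$$

is linear on the leaves of every colour. By Lemma 4.2, $X\ell$ is a Laurent polynomial. It lies in $\mathcal P_0$ when this cluster is taken as the base.

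Conditions (F1) and (F2) are homogeneous, so each homogeneous component of a flow is a flow. If a component of degree $\mu$ is nonzero on some form of this cluster, then

$$w_b^{-1}\mu\in\Sigma.\tag{4.3}$$

Here $\Sigma\subset Q_+$ is a finite set depending only on the order of the original flow, again by Lemma 4.2.

Let $X\ne0$ be homogeneous of degree $\mu$. We claim that (4.3) holds for every $b$. Suppose instead that $X$ kills all admissible forms on some cluster. Choose the representative of $X$ that vanishes there.

If $XY_p\ne0$ for some $p$ to the right of this cluster, take the first such $p$. The function $F_jY_p$ involves only the $N$ preceding columns, so $F_j(XY_p)=X(F_jY_p)=0$ for all $j$. Thus $XY_p$ is an integral, hence a constant, and $\mu=-\beta_p$. On the left, the same argument with $Y_p^{-1}$ gives $\mu=\beta_p$.

In either case the orbit of $\mu$ is infinite. By (4.3), $X$ then kills the admissible forms on all sufficiently distant clusters. Applying the argument from both ends gives $\mu=-\beta_p=\beta_{p'}$, which is impossible. The claim follows.

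So $\mu\in\Sigma$, only finitely many components occur, and the $c$-orbit of $\mu$ is a finite subset of $Q_+$. If $\mu=0$, all $X\ell$ are constant. Otherwise the sum of the orbit is a nonzero $\nu\in Q_+$ with $c\nu=\nu$. The simple roots are independent, so $\nu$ is fixed by every $s_i$. Thus $\nu(h_j)=0$ for all $j$, which forces affine type [9, Theorem 4.3]. ∎

## 5 Symmetries of the affine systems

### 5.1 Construction of the hierarchy

Let $A$ be affine, with null root $\delta$ and central element $K$. By [9, Theorems 7.4 and 8.3],

$$\bar{\mathfrak g}=\mathfrak g/\mathbb CK=\bigoplus_{k\in\mathbb Z}\mathring{\mathfrak g}_k\otimes z^k.$$

Here $\mathring{\mathfrak g}$ is a simple Lie algebra, and the $\mathring{\mathfrak g}_k$ are the eigenspaces of a diagram automorphism of order $r$. The variable $z$ has degree $\delta$. Put $\bar{\mathfrak h}=\mathfrak h/\mathbb CK$. Its centralizer $\mathring{\mathfrak h}$ in $\mathring{\mathfrak g}$ is a Cartan subalgebra.

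Call a root *regular* if its $c$-orbit is finite. The description of affine Coxeter elements used below goes back to Steinberg [17].

**Lemma 5.1.** *There is $h_*\in\bar{\mathfrak h}$ such that the regular roots are those vanishing on $h_*$. All other roots have the form $\pm\beta_b$. Let $\mathfrak z$ be the centre of the centralizer $\mathfrak l$ of $h_*$ in $\mathring{\mathfrak g}$. For each $k$, the space $(\mathfrak z\cap\mathring{\mathfrak g}_k)\otimes z^k$ is one-dimensional and is fixed pointwise by $\gamma_N$.*

*Proof.* One simple root has the form $\delta-\theta$, and the others are the simple roots of $\mathring{\mathfrak g}_0$. After a cyclic rotation of the word, the image of $c$ in the finite Weyl group is $s_\theta c_0$, where $c_0=s_1\cdots s_{N-1}$ is a finite Coxeter element.

Every root of $\mathring{\mathfrak g}_0$ is conjugate under a power of $c_0$ to one of the roots $s_1\cdots s_{l-1}\alpha_l$ [1, Ch. VI, §1, Proposition 33]. Apply this to the positive root proportional to $\theta$. It follows that $s_\theta c_0$ is conjugate to the product $c_0$ with $s_l$ omitted. Its fixed space is spanned by a conjugate $h_*$ of the $l$-th fundamental coweight.

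If $r>1$, the root just used is short. So the node $l$ corresponds to an orbit of $r$ nodes in the diagram of $\mathring{\mathfrak g}$. In all cases $\mathfrak l$ is obtained by deleting $r$ cyclically permuted nodes, and $\mathfrak z$ meets each eigenspace in a line.

The automorphism $\gamma_N$ acts on $\mathring{\mathfrak h}$ by an element of the Weyl group of $\mathring{\mathfrak g}$ that fixes $h_*$. This element lies in the Weyl group of $\mathfrak l$, so it fixes $\mathfrak z$.

Finally, a power of $c$ acts by $\beta\mapsto\beta+\phi(\beta)\delta$, where $\phi\ne0$ is a $c$-invariant functional vanishing on $\delta$. Hence $\phi$ is proportional to $h_*$. A root with $\phi(\beta)\ne0$ changes sign along its orbit, so it is one of the $\pm\beta_b$. Conversely, these roots have infinite orbits. ∎

For $k\ge1$, let $\mathbf x_k\in\mathfrak g_{k\delta}$ span the line in Lemma 5.1. Let $\mathfrak s\subset\mathfrak n$ be the sum of the negative regular root spaces. It kills all $t_b$, and $[\mathfrak s,\mathbf x_k]\subset\mathbb CK$.

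**Theorem 5.2.** *The formula $X_k\ell=\mathbf x_k\ell$ defines a nonzero autonomous flow of degree $k\delta$. These flows commute.*

*Proof.* The element $K$ kills admissible forms, so $\mathfrak s$ kills the rational function $\mathbf x_k\ell$ on $U$. Root spaces of sufficiently large height also kill it.

Hence, for some $L$, it is killed by every $\mathfrak g_{-\beta}$ with $\beta>0$ other than the $|\beta_b|$, $|b|\le L$. These root spaces span a subspace of $\mathfrak n$ of codimension $2L+1$ and kill the independent functions $Y_b$, $|b|\le L$. So $\mathbf x_k\ell$ is locally a function of those $Y_b$.

Since $\mathbf x_kt_b\in R_{\omega_{[b]}}$, condition (F1) holds and $X_kv_b$ is linear on leaves. The trace vanishes by (4.1). Lemma 4.2 shows that the coefficients are Laurent polynomials.

The shift $\gamma_N$ fixes $\mathbf x_k$, so the flow is autonomous and local. It is nonzero: otherwise $\mathbf x_k$ would act on $\mathcal P_0$ as a field killing the $Y$'s and the base forms, hence commuting with the left-invariant fields, and such a field cannot have positive degree unless it vanishes. But $\bar{\mathfrak g}$ acts faithfully on $\mathcal P_0$, because each of its nonzero graded ideals meets $\mathfrak n$. Finally, the $\mathbf x_k$ commute. ∎

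### 5.2 Completeness of the hierarchy

Put $\Delta^{\alpha_j}=\prod_k\Delta_k^{a_{jk}}$ and $\bar F_j=\Delta^{\alpha_j}F_j$. On $\mathcal P_0$, $\bar F_j$ is the left-invariant field of $f_j$.

Let $\mathfrak G=\bigoplus\mathfrak G_\mu$ be spanned by the homogeneous derivations $D$ of $\mathcal P_0$ such that

$$[D,\bar F_j]\in\mathcal P_0\bar F_j\quad\text{for all }j.$$

It contains $\bar{\mathfrak g}$ by (4.1). Denote by $\mathbb C(Y)\subset\operatorname{Frac}\mathcal P_0$ the field generated by the $Y_b$. By (2.7), a flow is determined by its action on this field.

**Lemma 5.3.** *Every flow of degree $\mu\in Q_+\setminus\{0\}$ is the restriction to $\mathbb C(Y)$ of an element of $\mathfrak G_\mu$.*

*Proof.* On $\mathbb C(Y)$ we have $[X,\bar F_j]=\chi_j\bar F_j$, where $\chi_j=X\log\Delta^{\alpha_j}\in\mathcal P_0$. We first show that $f_j\mapsto\chi_j\bar F_j$ extends to a $1$-cocycle of $\mathfrak n$ with values in the vector fields on $U$.

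Its value on the Serre element $(\operatorname{ad}f_i)^{q+1}f_j$, with $q=-a_{ji}$, has the form

$$c'\bar F_i+\sum_{k=0}^qc_k(\operatorname{ad}\bar F_i)^k\bar F_j,\qquad c',c_k\in\mathcal P_0.$$

This field vanishes on $\mathbb C(Y)$, because there it is the commutator of $X$ with a Serre relation. Apply it to $\log Y_p$, $p\in j$. We obtain

$$\sum_{k=0}^qc_k\frac{q!}{(q-k)!}\Bigl(\frac{\bar F_it_b}{t_b}\Bigr)^k=0,$$

where $b\in i$ lies between $p^-$ and $p$. The functions $\bar F_it_b/t_b$ are pairwise distinct, so all $c_k$ vanish. Then $c'=0$ as well.

In a right-invariant frame, the module of vector fields is a product of copies of $\mathcal P_0$. This is the graded dual of $\mathcal U(\mathfrak n)$ and has no first cohomology. So there is $D\in\mathfrak G_\mu$ with $[D,\bar F_j]=\chi_j\bar F_j$.

On $\mathbb C(Y)$, the difference $D-X$ commutes with all $\bar F_j$. For $b\ge1$, $\bar F_jY_b$ depends only on $Y_1,\dots,Y_{b-1}$. By induction, $(D-X)Y_b$ is a constant. Its degree is $\mu+\beta_b\ne0$, so it vanishes. For $b\le0$, use descending induction and $Y_b^{-1}$. ∎

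**Lemma 5.4.** *$[\mathfrak G,\bar{\mathfrak g}]\subset\bar{\mathfrak g}$, and $\mathfrak G_\mu=\bar{\mathfrak g}_\mu$ for $\mu\notin\mathbb Z\delta$.*

*Proof.* Let $\mathfrak N$ be the normalizer of $\bar{\mathfrak g}$ in $\mathfrak G$. It is an integrable $\mathfrak g$-module. Applying $\mathfrak h$ shows that $\mathfrak N_\mu=\bar{\mathfrak g}_\mu$ for $\mu\notin\mathbb Z\delta$.

If $\mu\notin Q_+$, an element of $\mathfrak G_\mu$ commutes with all $\bar F_j$, so it lies in $\mathfrak n$. If $\mu=0$, it rescales the $\bar F_j$ by constants and is a grading derivation. In both cases it lies in $\mathfrak N$.

For the remaining degrees we use the following fact.

$(*)$ *If $D\in\mathfrak G_\mu$, $\mu\in Q_+$, $\mu(h_i)>0$ for some $i$, and $[f_j,D]\in\mathfrak N$ for all $j$, then $D\in\bar{\mathfrak g}$.*

By $\mathfrak{sl}_2$ theory, $\operatorname{ad}f_i:\mathfrak N_\mu\to\mathfrak N_{\mu-\alpha_i}$ is onto. After subtracting an element of $\mathfrak N_\mu=\bar{\mathfrak g}_\mu$, we may assume $[f_i,D]=0$. For $j\ne i$ and $q=-a_{ji}$, the Serre relation gives

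$$(\operatorname{ad}f_i)^{q+1}[f_j,D]=0.$$

The $h_i$-weight of $[f_j,D]$ is $\mu(h_i)+q\ge q+1$, and $(\operatorname{ad}f_i)^{q+1}$ is injective in such weights. Hence $D$ commutes with all $f_j$ and is left-invariant. Nonzero left-invariant fields have negative degree, so $D=0$. This proves $(*)$.

Now use induction on the height of $\mu\in Q_+$. If $\mu\notin\mathbb Z\delta$, some $\mu(h_i)$ is positive because $\mu(K)=0$, and $(*)$ applies.

If $\mu=k\delta$, then $[h_j,D]=0$ and $[f_j,D]\in\bar{\mathfrak g}$. Moreover $[f_j,[e_i,D]]=[e_i,[f_j,D]]\in\bar{\mathfrak g}$. Applying $(*)$ to $[e_i,D]$ gives $[e_i,D]\in\bar{\mathfrak g}$. Thus $D\in\mathfrak N$. ∎

**Theorem 5.5.** *Every flow is an elementary flow plus a finite linear combination of the $X_k$.*

*Proof.* By Theorem 4.3, it suffices to consider a flow of degree $\mu\in Q_+\setminus\{0\}$ with finite $c$-orbit. Extend it to $D\in\mathfrak G_\mu$ by Lemma 5.3.

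Let $\mathfrak a\subset\bar{\mathfrak g}$ be the subalgebra killing all $Y_b$. It contains $\mathfrak s$. Since the $\beta_b$ span the root lattice, $\mathfrak a\cap\bar{\mathfrak h}=0$. Therefore $\mathfrak a$ contains no positive real regular root space: its bracket with the opposite root space would be a nonzero element of $\mathfrak a\cap\bar{\mathfrak h}$. Since $D$ preserves $\mathbb C(Y)$, Lemma 5.4 gives $[D,\mathfrak a]\subset\mathfrak a$.

If $\mu\notin\mathbb Z\delta$, then $D\in\bar{\mathfrak g}_\mu$. If $D\neq0$, the root $\mu$ is real and regular, and $[D,\bar{\mathfrak g}_{-\mu}]$ is a nonzero subspace of $\mathfrak a\cap\bar{\mathfrak h}$. So $D=0$.

Let $\mu=k\delta$. The derivations of a loop algebra are

$$\operatorname{ad}\bar{\mathfrak g}\oplus\mathbb C[z^{\pm r}]\,z\partial_z$$

(see [12]). Thus $D$ acts on $\bar{\mathfrak g}$ as $\operatorname{ad}\mathbf x+\gamma z^{k+1}\partial_z$, where $\mathbf x=h\otimes z^k$ and $h\in\mathring{\mathfrak h}$. The inclusion

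$$[D,\bar{\mathfrak g}_{-k\delta}]\subset\mathfrak a\cap\bar{\mathfrak h}=0$$

gives $\gamma=0$. Then $D-\mathbf x$ commutes with $\mathfrak n$ and has positive degree, so $D=\mathbf x$.

Suppose that $\mathbf x$ does not commute with some negative real regular root vector $\mathbf y$. Since $\operatorname{ad}h$ is semisimple, all $(\operatorname{ad}\mathbf x)^l\mathbf y$ are nonzero. They lie in $\mathfrak a$, and for large $l$ they are positive real regular root vectors. This is impossible. Hence $h\in\mathfrak z$, and $D$ is a multiple of $\mathbf x_k$. ∎

**Example 5.6.** For $A_1^{(1)}$ we have $\beta_{b+1}-\beta_b=\delta$. The first flow, suitably normalized, is

$$X_1Y_b=Y_{b+1}+\frac{Y_b^2}{Y_{b-1}}.$$

This is the coefficient of $C_1$ in the symmetry found in [7, Section 3.2]. The coefficient of $C_2$ has degree $2\delta$, so it is a multiple of $X_2$. The coefficient of $C_3$ is elementary.

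## 6 Symmetries depending on shifts in both directions

*Proof of Theorem 1.1.* Theorems 2.4, 4.3, 5.2 and 5.5 describe all horizontal symmetries. Transposition describes the vertical ones. Let $X$ be an arbitrary symmetry.

**The leading entries.** A leading entry $S_{bp}$ is a nonzero constant, by Lemmas 2.2 and 4.2. The space $\mathfrak t_L$ acts on the $Y$'s as $\mathfrak h$ does, so it commutes with the $X_k$. For $\tau\in\mathfrak t_L$, the symmetry $[\tau,X]$ is horizontal. Hence $(\operatorname{ad}\tau)^2X$ is trivial. By (2.4), the nonzero element $\nu=\beta_p-\beta_b$ vanishes on $\mathfrak h$.

It follows that $\nu$ is Weyl invariant and $s_{\beta_p}s_{\beta_b}\beta_b=\beta_b+2\nu$. So $\beta_b+2l\nu$ is a root for every $l$, which forces $\nu\in\pm Q_+$. Thus $A$ is affine and $\nu=k\delta$. The root $w_{b-1}^{-1}\beta_p=\alpha_{[b]}+k\delta$ is positive, so $k>0$. The same conclusions hold for $S'$.

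In indefinite type, therefore, $S=S'=0$. So $X$ is vertical and hence elementary. This proves a).

**Separation of the directions.** Let $A$ be affine, with $\delta=\sum\delta_j\alpha_j$. The monomial $\prod_{b=1}^N\xi_b^{\delta_{[b]}}$ has degree $-\delta$. By (2.3), an element of $\mathfrak t$ multiplies it by $-\sum\delta_j\kappa_j$. Choose $d\in\mathfrak t$ with $\sum\delta_j\kappa_j=1$. It multiplies a monomial in the $Y$'s of degree $k\delta$ by $k$. Transposition changes the sign of $\kappa$. In particular,

$$[d,X_k]=kX_k,\qquad[d,\bar X_k]=-k\bar X_k.$$

By (2.4), $\operatorname{ad}d$ multiplies the leading entries of $S$ and $S'$ by positive integers. These are bounded by a number $k_0$ depending only on the order of $X$. So $\prod_{k=1}^{k_0}(\operatorname{ad}d-k)$ lowers the largest distance $|p-b|$ occurring in $S$ and in $S'$.

For a sufficiently high power $\Pi$ of this polynomial, $\Pi(\operatorname{ad}d)X$ is vertical. By transposition we may also assume that $\Pi(-\operatorname{ad}d)X$ is horizontal. The polynomials $\Pi(\lambda)$ and $\Pi(-\lambda)$ are coprime, so $X$ is a sum of a horizontal and a vertical symmetry. The eigenvalues of $\operatorname{ad}d$ show that the $X_k,\bar X_k$ are independent modulo elementary symmetries. This proves b).

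**Evolutionary symmetries.** Polynomials in $\operatorname{ad}d$ preserve the evolutionary property. So for c) it suffices to show that $X_k$ has no evolutionary representative.

Suppose that it has one, and put $\theta_{b,s}=X_k\log t_{b,s}$. Let $V$ be a field vanishing on all rows $\ge s$, or on all rows $<s+N$. Since $X_k$ is horizontal, $V\theta$ is a single vector of $\mathcal O\otimes\ker A$ on those rows. By locality it is zero. Hence on each layer $\theta_b$ is a local function of that layer.

We have $\theta_b-\theta_{b^-}=\rho_b$. Summing from the far left shows that each $\partial\theta_b/\partial\log t_p$ is a Laurent polynomial in the $Y$'s. So $\vartheta_b=k^{-1}d(\theta_b)$ is a local Laurent polynomial in the $Y$'s with $\vartheta_b-\vartheta_{b^-}=\rho_b$.

The function $\omega=\mathbf x_k\log t_b-\vartheta_b$ on $U$ thus depends only on the colour of $b$. Each $F_j\omega$ is local at every such $b$, because $F_j(\mathbf x_k\log t_b)$ is either $0$ or $F_j(X_k\log y_b)$. So $F_j\omega$ is constant. It has $H_j$-weight $-2$, so it vanishes. Hence $\omega$ is constant, and $\mathfrak s$ kills $\mathbf x_k\log t_b$.

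But there is $\mathbf y\in\mathfrak g_{-k\delta}\subset\mathfrak s$ with $[\mathbf y,\mathbf x_k]=K$. Then

$$\mathbf y(\mathbf x_k\log t_b)=K\log t_b\ne0.$$

This contradiction proves c). ∎

## 7 Systems corresponding to simple Lie algebras

To finish the proof of Theorem 1.2, it remains to construct a non-elementary symmetry in finite type.

For $b\ge1$, let $\mathcal V_b$ be the space of functions obtained from $t_b$ by repeatedly applying the $F_j$ and $H_j$. In (4.2), the constants $\varkappa_b$ and a point of $T$ can be chosen to give the $t_b$, $b>-N$, arbitrary nonzero values. By Lemma 4.1, every noncommutative polynomial in the $f_j,h_j$ that kills $v_{\omega_{[b]}}$ therefore kills $t_b$ on the layer. Hence

$$\dim\mathcal V_b\le\dim V_{\omega_{[b]}}.$$

Take $L>\sum_i\dim V_{\omega_i}$. Let $\mathcal D$ be the space of rational vector fields in the directions $t_1,\dots,t_L$ that kill $\mathcal V_b$ for $L-N<b\le L$. Their coefficients may depend on all $t_b$ with $-N<b\le L$. This space is nonzero by counting dimensions, and it is stable under all $\operatorname{ad}F_j$ and $\operatorname{ad}H_j$.

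Choose $0\ne X\in\mathcal D$ so that the first index $p$ with $Xt_p\ne0$ is as large as possible. Normalize it by $XY_p=1$. The fields $[F_j,X]$ and $[H_j,X]$ lie in $\mathcal D$ and kill $t_b$ for all $b\le p$. By the choice of $p$, they vanish.

Extend $X$ by zero to the other columns. It still commutes with the $F_j$ and $H_j$, since for $b>L$ the function $F_jt_b$ is expressed through the variables in columns $>L-N$ and the values of $F_j$ on the last cluster. Thus $Xt_b$ is linear on the leaves of colour $[b]$ and is invariant for the other colours. The traces vanish because $[F_j,X]=0$.

So $X$ is a rational flow, and by Theorem 2.4 it defines a symmetry of direction $n$. It is not elementary, because $\rho_p\ne0$ while $\rho_b=0$ for $b<p$. The sums $\sum_n a(n)X^{(n)}$ of its shifts give symmetries containing an arbitrary function of $n$.

Together with Section 3 and Theorem 1.1, this proves Theorem 1.2. ∎

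## 8 Conclusions

For systems (1.1), a higher symmetry along a lattice direction characterizes the Cartan matrices of finite and affine type. For generalized Cartan matrices of infinite type, all symmetries in the sense of Definition 1.3 have been found. In affine type they are indexed by the centre of the loop algebra of a Levi subalgebra determined by the Coxeter element, with one flow in every degree $k\delta$.

The following questions are not settled here. We have not constructed an inverse scattering transform, studied complete sets of integrals, or listed all symmetries in finite type. For non-Cartan matrices, symmetries mixing both directions have not been excluded. Diagonal entries other than 2, and nonlocal symmetries outside Definition 1.3, have not been considered.
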